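# A short proof of the Fang–Lai convergence theorem for inverse $\sigma_k$-flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Lai described the limits of the general inverse $\sigma_k$-flow under the Calabi ansatz. We give a short proof of both of their main theorems, for every $k$ and every admissible speed function. The key is the inequality $t\dot w^2\le Cw$, where $w$ is the normalized difference between the evolving potential and the expected limit. It follows from the arithmetic–geometric mean inequality and the maximum principle. The proof also gives a rate of convergence.

## 1. Introduction

### 1.1 The theorem

Let $n\ge1$, $m\ge0$, $N=n+m+1$ and $1\le k\le N$. Consider
$$X=\mathbb P\big(\mathcal O_{\mathbb P^n}\oplus\mathcal O_{\mathbb P^n}(-1)^{\oplus(m+1)}\big).$$
Let $P_0$ be the zero section, $D_\infty$ the divisor at infinity, and $D_H$ the pullback of a hyperplane of $\mathbb P^n$. Let $\Pi:\tilde X\to X$ be the blow-up of $P_0$, with exceptional divisor $E$.

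In affine coordinates $z$ on the base and $\xi$ on the fibre, put $\rho=\log\big((1+|z|^2)|\xi|^2\big)$. Then $P_0=\{\rho=-\infty\}$ and $D_\infty=\{\rho=+\infty\}$. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_n=dd^c\log(1+|z|^2)$.

A *Calabi metric* in $[D_H]+b[D_\infty]$ is a form $\omega_n+dd^cu(\rho)$ with $u''>0$ such that:

- near $P_0$, $u'$ is a smooth function of $e^{\rho}$ with a simple zero at $0$;
- near $D_\infty$, $b-u'$ is a smooth function of $e^{-\rho}$ with a simple zero at $0$.

These are Calabi's conditions for the form to extend as a Kähler metric across $P_0$ and $D_\infty$ respectively [C].

Fix Calabi metrics
$$\omega=\omega_n+dd^cu\in[D_H]+b[D_\infty],\qquad \chi_0=\omega_n+dd^cv_0\in[D_H]+a[D_\infty].$$
For a positive form $\chi$, let $S(\chi)=\binom Nk\chi^{N-k}\wedge\omega^k/\chi^N$. This is $\sigma_k$ of the eigenvalues of $\omega$ relative to $\chi$. For $0\le s<a$, put
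$$\Omega_s=\Pi^*[\chi_0]-s[E],\qquad c(s)=\binom Nk\frac{\Omega_s^{N-k}\cdot\Pi^*[\omega]^k}{\Omega_s^N},\qquad c_k=c(0).$$

The general inverse $\sigma_k$-flow is
$$\dot\varphi_t=F(S(\chi_t))-F(c_k),\qquad \chi_t=\chi_0+dd^c\varphi_t,\qquad\varphi_0=0,\tag{1}$$
where $F\in C^\infty(0,\infty)$ satisfies $F'<0$, $F''\ge0$ and $sF''(s)+F'(s)\le0$. A different normalization of $dd^c$ only multiplies $\varphi_t$ and $F$ by a constant. As usual, $\binom nk=0$ for $k>n$.

**Theorem.**

1. *If $c_k>\binom nk$, in particular if $k>n$, then $\chi_t$ converges in $C^\infty(X)$ to a Kähler metric $\chi_\infty$ with $S(\chi_\infty)=c_k$.*

2. *If $c_k=\binom nk$, then $\chi_t$ converges in $C^\infty_{\rm loc}(X\setminus P_0)$ to a Kähler metric $\chi_\infty$ with $S(\chi_\infty)=c_k$ and cone angle $\pi$ transverse to $P_0$. The potentials $\varphi_t$ converge on $X\setminus P_0$ to a function $\varphi_\infty$. Both $|\varphi_t|$ and $\operatorname{osc}\varphi_\infty$ are bounded by a constant depending only on $\omega$, $\chi_0$ and $k$.*

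3. *If $c_k<\binom nk$, there is a unique $\lambda\in(0,a)$ with $c(\lambda)=\binom nk(1+\lambda)^{-k}$. The flow converges in $C^\infty_{\rm loc}(X\setminus P_0)$ to a Kähler metric $\chi_\infty$ with $S(\chi_\infty)=c(\lambda)$. On $\tilde X$, this metric lies in $\Omega_\lambda$ and has cone angle $\pi$ transverse to $E$. Moreover $\Pi^*\chi_t$ converges weakly to the Kähler current $\chi_\infty+\lambda[E]$.*

*Put $\lambda=0$ in cases 1 and 2. Put $U=X$ in case 1 and $U=X\setminus P_0$ otherwise. Then on every compact $K\subset U$, for $t\geq 2$,*
$$|\chi_t-\chi_\infty|_\omega\le C_K\,\varepsilon(t),\qquad \varepsilon(t):=\sqrt{\frac{1+\lambda\log t}{t}}.\tag{2}$$

Parts 1–3 contain Main Theorem 2 of [FL2], where $a$ is called $b'$. (In the constant displayed in that statement, the class raised to the power $k$ should be $[\omega]$, as it is in the proof there.)

Main Theorem 1 of [FL2] is the case $m=0$. Here $\tilde X=X$ is $\mathbb P^N$ blown up at a point, $E_0=P_0$, $E_\infty=D_\infty$ and $[D_H]=[E_\infty]-[E_0]$. With $\alpha=1+b$, $\beta=1+a$ and $\ell=1+s$, we have
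$$\Omega_s=\beta[E_\infty]-\ell[E_0],\qquad c(s)=\binom Nk\frac{\alpha^k\beta^{N-k}-\ell^{N-k}}{\beta^N-\ell^N},\qquad\binom nk=\binom Nk\frac{N-k}N .$$
So the three cases compare $\frac{\alpha^k\beta^{N-k}-1}{\beta^N-1}$ with $\frac{N-k}{N}$. In case 3 the limit is $\chi_\infty+(\ell-1)[E_0]$, where $\ell\in(1,\beta)$ is the unique solution of
$$(N-k)(\beta/\ell)^k+k(\ell/\beta)^{N-k}=N\alpha^k.$$

### 1.2 Previous work

Smooth convergence under a cone condition is due to Song–Weinkove [SW] for the $J$-flow, which is the case $k=1$, $F(s)=-s$. For general $k$ and $F$ it is due to Fang–Lai–Ma [FLM] and Fang–Lai [FL1].

The trichotomy above is due to Fang and Lai [FL2]. They pass to a degenerate parabolic equation on an interval and classify its stationary solutions. They then run it from special initial data to obtain monotonicity in time, and transfer the result to general data.

Datar, Mete and Song [DMS] pointed out that some crucial technical details are missing in [FL2]. They gave complete proofs for the $J$-flow, over more general bases, again using a specially constructed initial metric.

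Two recent results need no symmetry. Murakami [M] proves weak convergence of mixed Hessian flows in the boundary case. Liu [Liu] proves that the $J$-flow always converges as currents, and smoothly outside some analytic set. His proof uses Bergman regularization, mass concentration, a weighted second-order estimate and Evans–Krylov theory. Neither result covers all the flows (1).

### 1.3 What is new

The contribution is the proof, together with the rate (2). To our knowledge no rate was known in cases 2 and 3. We do not claim that it is sharp.

We never use the degenerate equation on the interval. A maximum principle on the manifold shows directly that $S(\chi_t)$ tends to a constant (§3). Stability of a first-order ODE then gives uniform convergence of the metrics, so linear estimates suffice for the higher derivatives (§4).

Thus the convergence proof needs no special initial data, no classification of weak limits, no second-order estimate and no Evans–Krylov theory. It does not use the cone-condition theorems. It treats all $k$, $m$ and $F$ at once.

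Some ingredients have precedents. The first integral $G$ in §2 is from [FL2]. Lemma 2 keeps the quadratic remainder in a concavity inequality used in [FL1, §3.2]. Weighting by $t$ in a maximum principle is the classical device of Bernstein and Li–Yau. Liu also compares the flow with the limit potential, and proves convergence of the trace before that of the metric.

### 1.4 Results quoted

Besides Calabi's conditions, we use two analytic results.

**(A) Existence** [FL1, Theorem 3.1]. For any two Kähler forms on a compact manifold, (1) has a smooth solution with $\chi_t>0$ for all $t\ge0$. This is also an input in [FL2], and it gives no bound on $\chi_t$ uniform in time. The solution is unique by the maximum principle.

**(B) Interior linear estimates** [Lie, Chapters IV and VII]. Let $g$ be a smooth solution of a uniformly parabolic equation $g_t-a^{ij}D_{ij}g=e$ on a cylinder. On any smaller cylinder the following hold, with constants depending also on the cylinders and the ellipticity.

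- The parabolic Hölder norm of $Dg$ is bounded in terms of $\sup|g|$, $\sup|e|$ and the modulus of continuity of $a^{ij}$. This is the $W^{2,1}_p$ estimate followed by Sobolev embedding.
- The parabolic Hölder norm of $D^2g$ is bounded in terms of $\sup|g|$ and the Hölder norms of $a^{ij}$ and $e$. This is the Schauder estimate.

## 2. The limit metric

### 2.1 Formulas

On $X^\circ=X\setminus(P_0\cup D_\infty)$, put $\omega_m=dd^c\log|\xi|^2$. For any function $v(\rho)$,
$$\omega_n+dd^cv=(1+v')\,\omega_n+v'\,\omega_m+v''\,\tfrac{i}{2\pi}\partial\rho\wedge\bar\partial\rho .\tag{3}$$
So all such forms are simultaneously diagonal.

Suppose the form $\chi$ in (3) is positive. Put $x=v'$ and $y=u'$, and define the *profile* $f$ of $\chi$ by $y=f(x)$. The eigenvalues of $\omega$ relative to $\chi$ are
$$\frac{1+y}{1+x}\ \ (n\text{ times}),\qquad \frac yx\ \ (m\text{ times}),\qquad f'(x).$$
Let $A(x,y)$ and $B(x,y)$ be $\sigma_k$ and $\sigma_{k-1}$ of the first $n+m$ of these numbers. Then
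$$S(\chi)=A(x,f)+B(x,f)f'.\tag{4}$$
The following properties are immediate.

- $A(x,y)\ge A(x,0)=A_0(x):=\binom nk(1+x)^{-k}$, and $A_x<0$ wherever $A>0$.
- $A$ and $B$ are smooth functions of $(x,q)\in[0,\infty)^2$, where $q=y/x$.
- $B$ is a polynomial in $q$ with nonnegative coefficients. It is positive if $q>0$ or $k\le n$.

Put $\nu(x)=x^m(1+x)^n$, and let $G(x,y)$ be the coefficient of $\tau^k$ in
$$\int_0^{x+\tau y}r^m(1+\tau+r)^n\,dr .$$
At the upper limit the integrand equals $\nu(x)\big(1+\tau\frac yx\big)^m\big(1+\tau\frac{1+y}{1+x}\big)^n$. Hence $G_x=\nu A$ and $G_y=\nu B$, and (4) becomes
$$\frac{d}{dx}G(x,f(x))=S(\chi)\,\nu(x).\tag{5}$$

For $\tau\geq0$, the class $\Omega_s+\tau\Pi^*[\omega]$ contains a smooth form that equals $(1+\tau)\omega_n+dd^cv$ on $X^\circ$, with $v'$ running from $s$ to $a+\tau b$. By (3), its volume is $\frac{N!}{n!\,m!}\int_s^{a+\tau b}r^m(1+\tau+r)^n\,dr$. Taking the coefficients of $\tau^k$ and $\tau^0$ gives
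$$c(s)\int_s^a\nu=G(a,b)-G(s,0).\tag{6}$$

In case 3, consider
$$\big(c(s)-A_0(s)\big)\int_s^a\nu=G(a,b)-G(s,0)-A_0(s)\int_s^a\nu .$$
The right side is negative at $s=0$ and positive at $s=a$. Its derivative is $-A_0'(s)\int_s^a\nu>0$. This proves that $\lambda$ exists and is unique.

From now on, $c=c(\lambda)$. Thus
$$c>A_0(0)\ \text{ in case 1},\qquad c=A_0(\lambda)\text{ and }k\le n\ \text{ in cases 2 and 3}.\tag{7}$$
Put $j=1$ in case 1 and $j=2$ in cases 2 and 3.

### 2.2 Construction

**Lemma 1.** *There is a smooth function $f$ on $[\lambda,a]$ such that $A(x,f)+B(x,f)f'=c$ and $f'>0$ on $(\lambda,a]$, $f(a)=b$, and $f$ vanishes at $\lambda$ to order exactly $j$.*

*Proof.* We solve
$$G(x,f)=G(\lambda,0)+c\int_\lambda^x\nu .$$
Subtract $G(x,0)$, divide by $x\nu(x)$, and put $f=xq$. The equation becomes
$$P(x,q):=\int_0^qB(x,xr)\,dr=\frac1{x\nu(x)}\int_\lambda^x(c-A_0)\,\nu=:Q(x).\tag{8}$$

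The function $Q$ is smooth on $[\lambda,a]$, because when $\lambda=0$ the last integral vanishes at $0$ to order at least $m+1$. By (7), $Q>0$ on $(\lambda,a]$, and $xQ(x)$ vanishes at $\lambda$ to order exactly $j$.

Each $P(x,\cdot)$ is an increasing bijection of $[0,\infty)$, so (8) has a unique solution $q(x)\ge0$. At this solution $P_q=B>0$: indeed $q(x)=0$ only for $x=\lambda$ in cases 2 and 3, and there $k\le n$. By the implicit function theorem, $q$ is smooth on $[\lambda,a]$ and vanishes at $\lambda$ to the same order as $Q$. So $f=xq$ vanishes to order $j$. The differential equation follows from (5), and $f(a)=b$ follows from (6).

Finally, $f'>0$ just to the right of $\lambda$. At a first zero of $f'$ in $(\lambda,a]$ we would have $f''\le0$ and $A=c>0$. But differentiating the equation there gives $Bf''=-A_x>0$, a contradiction. ∎

Let $h=f^{-1}:[0,b]\to[\lambda,a]$. Define $\bar v$ by $\bar v'=h(u')$, and on $X^\circ$ put
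$$\chi_\infty=\omega_n+dd^c\bar v,\qquad\psi=\bar v-v_0 .$$
By (3) and (4), $\chi_\infty$ is Kähler and $S(\chi_\infty)=c$.

Since $h(b)=a$ and $h'(b)>0$, Calabi's condition holds at $D_\infty$. At the other end, $f^{1/j}$ is smooth with a simple zero at $\lambda$, and $(u')^{1/j}$ is a smooth function of $e^{\rho/j}$ with a simple zero. Therefore, near $P_0$,
$$\bar v=\lambda\rho+\Phi(e^{\rho/j}),\qquad\Phi\text{ smooth up to }0,\quad\Phi'(0)>0.\tag{9}$$

In case 1, this is Calabi's condition at $P_0$. So in every case $\psi$ is smooth and $\chi_\infty$ is Kähler on $U$.

In cases 2 and 3, put $\kappa=\Phi'(0)/2$. Up to factors $1+O(e^{\rho/2})$, the coefficients of $\chi_\infty$ in (3) are those of
$$(1+\lambda)\,\omega_n+(\lambda+\kappa e^{\rho/2})\,\omega_m+\tfrac\kappa2e^{\rho/2}\,\tfrac i{2\pi}\partial\rho\wedge\bar\partial\rho .$$
On a complex line through the origin of a fibre, with $e^\rho=|\zeta|^2$, this is a constant multiple of $|\zeta|^{-1}\,i\,d\zeta\wedge d\bar\zeta$, the flat cone of angle $\pi$. This is the asserted cone singularity, transverse to $P_0$ if $\lambda=0$ and to $E$ if $\lambda>0$.

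In case 3, the same formula shows that $\chi_\infty$ dominates a Kähler form on $\tilde X$. The term $dd^c\Phi(e^{\rho/2})$ puts no mass on $E$, so (9) and the Poincaré–Lelong formula give
$$\Pi^*\chi_0+dd^c\psi=\chi_\infty+\lambda[E]\quad\text{on }\tilde X.\tag{10}$$
Hence $\chi_\infty\in\Omega_\lambda$, and (10) is a Kähler current.

By (9), $\psi$ is bounded above. We normalize $\sup\psi=0$, and then
$$0\le-\psi\le C+\lambda\max(-\rho,0).\tag{11}$$

## 3. The main estimate

The group $U(n+1)\times U(m+1)$ preserves $\omega$ and $\chi_0$, and acts transitively on the level sets of $\rho$. By uniqueness, $\varphi_t$ is a function of $\rho$.

A smooth invariant function on $X$ is even along the normal lines to $P_0$ and $D_\infty$. Its $\rho$-derivative is therefore $O(e^{-|\rho|})$, uniformly in compact smooth families. In particular $\chi_t=\omega_n+dd^cv_t$ with $v_t=v_0+\varphi_t$, and $v_t'$ increases from $0$ to $a$.

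Write $S=S(\chi_t)$, and let $L$ be the linearization of the right side of (1). In a $\chi_t$-unitary frame in which $\omega=\operatorname{diag}(\mu_i)$,
$$S=\sum_{|I|=k}\mu_I,\qquad Lg=|F'(S)|\sum_{|I|=k}\mu_I\sum_{i\in I}(dd^cg)_{i\bar i},\qquad\text{where }\mu_I=\prod_{i\in I}\mu_i .$$
Thus $L$ is elliptic. Differentiating (1) in time gives $(\partial_t-L)\dot\varphi=0$. By the maximum principle,
$$\min_XS(\chi_0)\le S\le\max_XS(\chi_0).\tag{12}$$

On $U\times[0,\infty)$, define
$$w=\varphi_t-\psi-\big(F(c)-F(c_k)\big)t .$$
Then
$$dd^cw=\chi_t-\chi_\infty,\qquad\dot w=F(S)-F(c),\qquad(\partial_t-L)\dot w=0,\qquad w|_{t=0}=-\psi\ge0 .$$

**Lemma 2.** *There is $\delta>0$ such that $(\partial_t-L)w\ge\delta\dot w^2$ on $U\times[0,\infty)$.*

*Proof.* By continuity it suffices to work on $X^\circ$. There we may choose the frame so that also $\chi_\infty=\operatorname{diag}(\gamma_i)$. With $\gamma_I=\prod_{i\in I}\gamma_i$, we have $c=\sum_I\mu_I/\gamma_I$. Put $\theta=\log(S/c)$.

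Apply the arithmetic–geometric mean inequality, and then Jensen's inequality for $r\mapsto r^{-1/k}$ with weights $\mu_I/S$:
$$\sum_I\mu_I\sum_{i\in I}\gamma_i\ \ge\ k\sum_I\mu_I\gamma_I^{1/k}\ \ge\ kS\Big(\sum_I\frac{\mu_I}{S\gamma_I}\Big)^{-1/k}=kSe^{\theta/k}.$$
Since $(dd^cw)_{i\bar i}=1-\gamma_i$, this says
$$-Lw\ge S|F'(S)|\,k(e^{\theta/k}-1).$$

The condition $sF''+F'\le0$ says that $F(ce^\theta)$ is concave in $\theta$. Hence $\dot w\ge-S|F'(S)|\,\theta$. Adding the two inequalities,
$$(\partial_t-L)w\ge kS|F'(S)|\,\big(e^{\theta/k}-1-\theta/k\big).$$
By (12), $\theta$ stays in a fixed compact interval. On it, the right side is at least a positive multiple of $\theta^2$, while $|\dot w|\le C|\theta|$. ∎

**Lemma 3.** *We have $\delta t\dot w^2\le w$ on $U\times[0,\infty)$.*

*Proof.* Let $H=w-\delta t\dot w^2$. Since $(\partial_t-L)\dot w=0$, we have $(\partial_t-L)(\dot w^2)\le0$. So Lemma 2 gives $(\partial_t-L)H\ge0$. Also $H\ge0$ at $t=0$. In case 1, $U$ is compact and the minimum principle gives $H\ge0$.

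In cases 2 and 3, fix $T>0$. The function $H+\psi$ is smooth and invariant on $X\times[0,T]$, so its $\rho$-derivative is $O(e^\rho)$. By (9), $\psi'\ge C^{-1}e^{\rho/2}$ near $P_0$. Hence $\partial_\rho H<0$ on a punctured neighbourhood of $P_0$ independent of $t\in[0,T]$.

It follows that, for $\eta>0$, the function $H+\eta t$ attains its minimum on $U\times[0,T]$. Since $(\partial_t-L)(H+\eta t)>0$, it does so at $t=0$. Let $\eta\to0$. ∎

**Lemma 4.** *On each compact $K\subset U$, we have $w\le C_K(1+\lambda\log t)$ for $t\ge2$. In cases 1 and 2, $\sup_Uw$ is nonincreasing in $t$.*

*Proof.* At an interior spatial maximum of $w$ we have $\chi_t\le\chi_\infty$. So $S\ge c$ and $\dot w\le0$ there. This settles case 1.

In cases 2 and 3, let $R\ge0$ and consider the maximum of $w$ on the compact set $X_R=\{\rho\ge-R\}$. If it is attained on the boundary, then $v_t'(-R)\le\bar v'(-R)$. At such a point, (4), (7) and (9) give
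$$S\ge A_0\big(v_t'(-R)\big)\ge A_0\big(\bar v'(-R)\big)\ge c-Ce^{-R/2}.$$
Thus $\dot w\le C_1e^{-R/2}$ at every maximum point, with $C_1$ independent of $R$ and $t$. Consequently
$$\max_{X_R}w-C_1te^{-R/2}\quad\text{is nonincreasing in }t.$$

In case 2, let $R\to\infty$. In case 3, (11) gives $w\le C+\lambda R+C_1te^{-R/2}$ on $X_R$. Take $R=R_0+2\log t$, where $K\subset X_{R_0}$. ∎

Since $\dot w=F(S)-F(c)$ and $F'<0$, Lemmas 3 and 4 together with (12) give
$$|S(\chi_t)-c|\le C_K\,\varepsilon(t)\qquad\text{on every compact }K\subset U.\tag{13}$$

## 4. Convergence

### Step 1. Uniform convergence of the metrics

Let $f_t$ be the profile of $\chi_t$, and let $h_t=f_t^{-1}:[0,b]\to[0,a]$. By (3), the eigenvalues of $\chi_t-\chi_\infty$ relative to $\omega$ are among
$$\frac{h_t-h}{1+y},\qquad\frac{h_t-h}y,\qquad h_t'-h'.\tag{14}$$
It suffices to prove (2) for large $t$.

*Cases 2 and 3.* Fix $y_0\in(0,b)$ and regard $S(\chi_t)$ as a function of $y\in[y_0,b]$. By (4),
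$$h_t'=\frac{B(h_t,y)}{S-A(h_t,y)},\qquad h'=\frac{B(h,y)}{c-A(h,y)},\qquad h_t(b)=h(b)=a .$$
Along the graph of $h$ over $[y_0,b]$, we have $c-A=Bf'>0$. By (13), on a fixed neighbourhood of this graph and for large $t$, the two right sides are uniformly Lipschitz in the unknown and differ by $O(\varepsilon(t))$.

Gronwall's inequality, applied from $y=b$, shows that the graph of $h_t$ stays in this neighbourhood and that
$$\|h_t-h\|_{C^1[y_0,b]}=O(\varepsilon(t)).$$
By (14), this proves (2).

*Case 1.* Here (13) holds on all of $X$. Integrate (5) from $0$, and put $q_t=f_t/x$. As in (8),
$$|P(x,q_t)-Q(x)|=\frac1{x\nu(x)}\Big|\int_0^x(S-c)\,\nu\Big|\le C\varepsilon(t),$$
because $\nu$ is increasing.

Now $Q>0$ on $[0,a]$, and the inverse of $P(x,\cdot)$ is jointly smooth on $[0,a]\times(0,\infty)$. So $q_t=q+O(\varepsilon(t))$ uniformly. Since $A$ and $B$ are smooth in $(x,q)$ and $B>0$, (4) gives $f_t'=f'+O(\varepsilon(t))$.

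As $f$ is smooth and $f'>0$ on $[0,a]$, it follows that $\|h_t-h\|_{C^1[0,b]}=O(\varepsilon(t))$. Since $h_t(0)=h(0)=0$, this bounds all the quantities in (14) and proves (2).

*The gradient.* The quantity $|dw|^2_\omega$ is a constant multiple of $(h_t-h)^2/u''$, and $u''$ is comparable to $y(b-y)$. The function $h_t-h$ vanishes at $b$, and in case 1 also at $0$. So the $C^1$ bounds above also give
$$|dw|_\omega\le C_K\,\varepsilon(t)\qquad\text{on every compact }K\subset U.\tag{15}$$

### Step 2. Higher derivatives

In a coordinate ball relatively compact in $U$, write (1) as $\dot\varphi=\mathcal F(z,dd^c\varphi)$. For a real coordinate derivative $D$,
$$(\partial_t-L)D\varphi=(D_z\mathcal F)(z,dd^c\varphi).$$
By (15), $D\varphi$ is bounded, and by (2) so is the right side.

The coefficients of $L$ are continuous. By (2), they converge uniformly as $t\to\infty$ to those of a smooth elliptic operator. They are therefore uniformly elliptic and uniformly continuous in space and time, for all $t\ge0$.

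Apply the first estimate in (B) on cylinders of unit time length. It gives a parabolic Hölder bound for $D^2\varphi$ on a smaller ball, independent of time.

For $l\ge1$, $(\partial_t-L)D^l\varphi$ is a smooth function of $z$ and $D^2\varphi,\dots,D^{l+1}\varphi$. So the Schauder estimate bounds all higher spatial derivatives by induction. Together with (2), this shows that $\chi_t\to\chi_\infty$ in $C^\infty_{\rm loc}(U)$. This completes case 1.

### Step 3. The potentials in case 2

Here $\varphi_t=w+\psi$, and $\psi$ is bounded and depends only on $\omega$, $\chi_0$ and $k$. Lemmas 3 and 4 give $0\le w\le\operatorname{osc}\psi$. Hence $|\varphi_t|\le\operatorname{osc}\psi$, and $M(t)=\sup_Uw$ decreases to a limit $M_\infty$.

Since $w=v_t-\bar v$ and $v_t$ is increasing in $\rho$, (9) gives $w(\rho)\le w(-R)+Ce^{-R/2}$ for $\rho\le-R$. So on $X_R$,
$$0\le M(t)-w\le\operatorname{osc}_{X_R}w+Ce^{-R/2}.$$
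Let $t\to\infty$, using (15), and then let $R\to\infty$. We obtain $\varphi_t\to\varphi_\infty=\psi+M_\infty$ locally uniformly on $U$. Thus $\operatorname{osc}\varphi_\infty=\operatorname{osc}\psi$, which completes case 2.

### Step 4. The current in case 3

By (15),
$$\varphi_t-\varphi_t|_{\rho=0}\ \longrightarrow\ \psi-\psi|_{\rho=0}$$
pointwise on $X^\circ$. Since $|v_t'-v_0'|\le a$, the left side is bounded in absolute value by $a|\rho|$. This function has only logarithmic poles, so it is integrable on $\tilde X$. By dominated convergence, the limit holds in $L^1(\tilde X)$.

Applying $dd^c$ and using (10), we get
$$\Pi^*\chi_t\longrightarrow\chi_\infty+\lambda[E]$$
as currents. This completes case 3 and the proof of the theorem. ∎

## References

[C] E. Calabi, *Extremal Kähler metrics*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259–290.

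[DMS] V. Datar, R. Mete and J. Song, *Minimal slopes and bubbling for complex Hessian equations*, arXiv:2312.03370.

[FL1] H. Fang and M. Lai, *On the geometric flows solving Kählerian inverse $\sigma_k$ equations*, Pacific J. Math. 258 (2012), 291–304; arXiv:1203.2571.

[FL2] H. Fang and M. Lai, *Convergence of general inverse $\sigma_k$-flow on Kähler manifolds with Calabi ansatz*, Trans. Amer. Math. Soc. 365 (2013), 6543–6567; arXiv:1203.5253.

[FLM] H. Fang, M. Lai and X. Ma, *On a class of fully nonlinear flows in Kähler geometry*, J. Reine Angew. Math. 653 (2011), 189–220.

[Lie] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[Liu] J. Liu, *The $J$-equation at the birational minimal slope*, arXiv:2609.28411.

[M] R. Murakami, *Weak solutions of the generalized Monge–Ampère equation and the supercritical deformed Hermitian–Yang–Mills equation: boundary cases*, arXiv:2605.29258.

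[SW] J. Song and B. Weinkove, *On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy*, Comm. Pure Appl. Math. 61 (2008), 210–229.
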